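# Convergence of exact quantization for all degrees and for inhomogeneous even potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avila proved that Voros's exact quantization scheme converges to the spectrum of the potential $|q|^{2M}$ when $M>1$. We extend his theorem to all $M>0$, including the Airy case, with optimal growth exponents for $M<1$. We also prove Voros's contractivity conjecture for even polynomial potentials with small lower-order coefficients, and determine exactly which updating orders contract. Finally, we replace Avila's sufficient condition on the quantum numbers by a necessary and sufficient one.

## 1. Results

### 1.1. What was known

For $M>0$, let $P_1<P_2<\cdots$ be the eigenvalues of $-d^2/dq^2+q^{2M}$ on $(0,\infty)$. The boundary condition at $0$ is fixed throughout. It is Neumann (put $\beta=-\frac14$) or Dirichlet (put $\beta=\frac14$). These give the even and odd spectra of $|q|^{2M}$. Set
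$$
\alpha=\frac{2M}{M+1},\quad \mu=\frac1\alpha,\quad \kappa=\alpha-1,\quad \vartheta=\frac{\pi}{M+1},\quad \omega=e^{2i\vartheta},
$$
$$
b=\frac1\pi\int_0^1\sqrt{1-y^{2M}}\,dy,\qquad Q_j=j-\tfrac12+(1-\kappa)\beta .
$$
Voros's scheme [V1] replaces a positive sequence $X$ by the solution $Y$ of
$$
\frac1\pi\sum_k\arg\big(1-\omega^{-1}Y_j/X_k\big)=Q_j,\qquad j\ge1. \tag{1}
$$
We use the variables $x_j=bX_j^\mu$ and $w_j=bP_j^\mu=j+O(1)$, and the norms $\|u\|_\gamma=\sup_j j^{-\gamma}|u_j|$. The iterates are denoted by $x^n$. With $\gamma=1-\epsilon$, the main theorem of [A] reads as follows.

**Theorem (Avila).** *Let $M>1$. If $x^0_j=j+o(j)$, then $\|x^n-w\|_1\to0$. If $|\gamma|<1$ and $\|x^0-w\|_\gamma<\infty$, then $\|x^n-w\|_\gamma\to0$ exponentially.*

Eremenko [E] applied Avila's work to PT-symmetric problems. Conti and Masoero [CM] classified the positive solutions of the related Bethe equations at large momentum. Both papers concern $M>1$.

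Two cases have been supported by numerical evidence, but to my knowledge not by proof.

* **Subquadratic potentials, $M<1$.** Voros [V2] observed convergence of a regularized scheme for $M=\frac12$, where the $-P_j$ are the zeros of $\mathrm{Ai}'$ or $\mathrm{Ai}$.
* **Inhomogeneous polynomials.** Voros [V3] derived a system of complex quantization conditions and conjectured that it can be iterated contractively. His evidence concerned potentials near $q^4$ and $q^6$. The conjecture is restated as open, after Avila's work, in [V4, §§4.2–4.3].

We will use the classical integral
$$
\frac{\sin\theta}{\pi}\int_0^\infty\frac{u^a\,du}{1+2u\cos\theta+u^2}=\frac{\sin\theta a}{\sin\pi a}\qquad(0<\theta<\pi,\ |a|<1). \tag{2}
$$

### 1.2. All degrees

Let $0<M<1$, so that $\omega=e^{-i\pi\alpha}$. Put $N_x(t)=\#\{k:x_k\le t\}$ and
$$
h(s,t)=\frac{\alpha\sin\pi\alpha}{\pi t\,\big[(s/t)^\alpha-2\cos\pi\alpha+(t/s)^\alpha\big]}>0 .
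$$
With $s=bY_j^\mu$, the left side of (1) is $-\int_0^\infty h(s,t)N_x(t)\,dt$, which diverges. By (2),
$$
\int_0^\infty h(s,t)\,t^\gamma dt=\sigma(\gamma)s^\gamma,\qquad \sigma(\gamma)=\frac{\sin(\pi(\mu-1)\gamma)}{\sin(\pi\mu\gamma)},\qquad |\gamma|<\alpha. \tag{3}
$$
Analytic continuation gives $\sigma(1)=-1$; for integer $\mu$ we retain this value by continuity in $M$. The regularized left side of (1) is therefore defined to be
$$
\phi_x(s)=s-\int_0^\infty h(s,t)\,\big(N_x(t)-t\big)\,dt. \tag{4}
$$
For $M=\frac12$ this is Voros's regularization [V2, (45)].

The function $\phi_x$ need not be monotone. An *orbit* is any sequence $x^0,x^1,\dots$ of positive sequences satisfying $\phi_{x^n}(x_j^{n+1})=Q_j$. If there are several roots, any one may be chosen.

**Theorem 1.** *Let $0<M<1$, and let $x^0$ be any positive sequence with $x_j^0=j+o(j^M)$. Then roots exist at every step, and every orbit has the following properties.*

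1. *$\|x^n-w\|_M\to0$. The spectrum $w$ is the unique fixed point in this class.*
2. *If $|\gamma|<M$ and $\|x^0-w\|_\gamma<\infty$, then $\|x^n-w\|_\gamma\le C\lambda^n$, where $\lambda=\lambda(M,\gamma)<1$.*

*The exponents are optimal. If $\gamma=\pm M$ and $x^0_j=w_j+j^\gamma$, then $\|x^n-w\|_\gamma\ge1$ for all $n$.*

For $M=1$ we have $h=0$, and the scheme is exact after one step. Thus Avila's theorem holds for every $M>0$, with the critical exponent $1$ replaced by $\min(1,M)$.

### 1.3. Inhomogeneous potentials

Let $M\ge2$ be an integer, let $L=M+1$, and let
$$
V(q)=q^{2M}+\sum_{i=1}^{M-1}v_iq^{2i},\qquad \mathbf v\in\mathbb C^{M-1}.
$$
For $\ell\in\mathbb Z/L$, the *chain* $P^\ell=(P^\ell_k)_k$ is the half-line spectrum of the potential $\omega^\ell V(e^{i\ell\vartheta}q)$. We list it by increasing modulus, with multiplicity. Its zeta-regularized determinant $D^\ell_P(E)$ is a constant times $\prod_k(1-E/P_k^\ell)$.

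We consider trial chains $X_k^\ell=P_k^\ell e^{\xi_k^\ell}$, with $\xi$ complex and
$$
\|\xi\|^2=\sum_{\ell,k}k^{1+\alpha}|\xi_k^\ell|^2<\infty .
$$
For example, relative errors $O(k^{-2})$ are allowed. Their zeta-regularized determinants are
$$
D_X^\ell(E)=D_P^\ell(E)\prod_k\frac{X_k^\ell-E}{P_k^\ell-E}.
$$
With branches fixed by continuity, put
$$
\Sigma_X^\ell(E)=\frac1{2\pi i}\Big[\log D_X^{\ell-1}(\omega^{-1}E)-\log D_X^{\ell+1}(\omega E)\Big].
$$
Voros's conditions [V3, §2.1] say that $\Sigma_P^\ell$ takes the values $Q_j+(-1)^\ell\beta_{-1}/L$ on the chain $P^\ell$. Here $\beta_{-1}$ is the coefficient of $q^{-1}$ in the expansion of $\sqrt V$ at infinity. Let $Q_j^\ell$ be the value belonging to $P_j^\ell$; its explicit form plays no role below.

To *update* chain $\ell$ is to replace $X^\ell$ by the solution $Y$, near $P^\ell$, of $\Sigma_X^\ell(Y_j)=Q_j^\ell$. A *schedule* is an ordered partition of $\mathbb Z/L$ into blocks. A *sweep* updates the blocks in order, using the most recent values; chains within a block are updated simultaneously. The schedule with one block is called *synchronous*.

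**Theorem 2.** *Fix a schedule, not synchronous if $M$ is even. There are $\varepsilon>0$, $C<\infty$ and $\lambda<1$ such that, whenever $|\mathbf v|<\varepsilon$ and $\|\xi^{(0)}\|<\varepsilon$, all sweeps are defined and the error after $n$ sweeps satisfies*
$$
\|\xi^{(n)}\|\le C\lambda^n\|\xi^{(0)}\| .
$$
*For the synchronous schedule with $M$ even, this is false: at $\mathbf v=0$ the linearized sweep has $-1$ in its spectrum.*

This agrees with Voros's experiments on $q^4+vq^2$ [V3, §3.1], where immediate updating converged well and synchronous updating was almost marginal. Theorem 2 is local. It does not settle the conjecture for large coefficients or non-even potentials.

### 1.4. General quantum numbers

For $M>1$, Avila also treats (1) with arbitrary $Q_j=j+O(1)$ satisfying $Q_j>\kappa(j-\frac12)$ [A, Theorem 2.1]. He obtains a fixed point $X_j=j^\alpha+O(j^{\alpha-1})$ with the two attraction properties stated in §1.1. He remarks that some condition of this kind, possibly weaker, is necessary.

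**Theorem 3.** *Let $M>1$ and $Q_j=j+O(1)$. The conclusions of [A, Theorem 2.1] hold if and only if*
$$
\sum_{j\in J}Q_j>\tfrac{\kappa}{2}|J|^2\quad\text{for every finite nonempty }J\subset\mathbb N .
$$

For example, $Q_1=Q_2=5\kappa/4$ and $Q_j=j$ for $j\ge3$ satisfy this condition but not Avila's.

**Sources of the methods.** Barriers and truncated weights are used in [A]. The rotated solutions and their Wronskians come from Sibuya [S] and Voros. The pair of potentials $q^{2M}\pm vq^{M-1}$ was studied by Suzuki [Su]; we use its spectra as exact barriers. Lemma 3 uses Hille's Green transform [H, Ch. 11].

## 2. Exact barriers for $M<1$

In §§2–3, $0<M<1$ and $r=1-\alpha$. The function $\sigma$ is even and strictly increasing in $|\gamma|$, because $t\,h(1,t)$ is invariant under $t\mapsto1/t$. Moreover,
$$
\sigma(0)=r,\qquad \sigma(M)=1,\qquad M<\alpha .
$$

Formula (4) makes sense for all nonnegative sequences with $x_j=j+O(j^M)$. For two such sequences,
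$$
\phi_x(s)-\phi_y(s)=\sum_k\int_{y_k}^{x_k}h(s,t)\,dt. \tag{5}
$$
In particular, $\phi_x$ is increasing in $x$.

The function $\log h$ is Lipschitz in $(\log s,\log t)$. If $x_j=j-\frac12+c+o(1)$, then as $s\to\infty$,
$$
\phi_x(s)=s+rc+o(1),\qquad \phi_x'(s)=1+O(1/s). \tag{6}
$$
Indeed, $f(t)=N_x(t)-t+c$ is bounded and $\int_0^Tf=o(T)$. Hence $f(s\,\cdot)\to0$ weak-$*$ in $L^\infty$, and $\int h(1,u)f(su)\,du\to0$. The second estimate follows from $|s\,\partial_sh|\le Ch$.

### 2.1. The comparison family

For $v\in\mathbb R$, let
$$
V_v(q)=q^{2M}+vq^{M-1}.
$$
This potential is integrable at $0$. Let $P_j^v$ be its eigenvalues, and put $w_j^v=b\max(P_j^v,0)^\mu$.

The term $q^{M-1}$ is positive and infinitesimally form-bounded. So each $P_j^v$ is increasing and analytic in $v$. As $v\to+\infty$, $P_j^v\ge\min V_v\to\infty$. As $v\to-\infty$, $P_j^v\to-\infty$ by the min–max principle.

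**Lemma 1.** *For fixed $v$, $\;w_j^v=j-\frac12+\beta+\dfrac{v}{4M}+o(1)$.*

*Proof.* Put $\Lambda=E^\mu$ and $q=E^{1/2M}y$. The equation at energy $E$ becomes
$$
\psi_{yy}=\Lambda^2\big(y^{2M}-1+v\Lambda^{-1}y^{M-1}\big)\psi .
$$
Let $\psi$ be the real solution decaying at infinity, and let $p=\sqrt{1-y^{2M}}$. On $[0,1)$ define the Prüfer angle by $\tan\Theta=-\Lambda p\psi/\psi_y$, with $\Theta=k\pi$ at the $k$-th zero of $\psi$ from the right.

Fix a small $\eta>0$. On $[\eta,\infty)$ the coefficient is smooth and has one simple turning point. The turning-point theorem [O, Ch. 11, §3] applies there, uniformly for small $v/\Lambda$. It says that $\Theta(\eta)$ equals $\pi/4$ plus the action from $\eta$ to the turning point, up to $o(1)$. Expanding the action in $v/\Lambda$ gives
$$
\Theta(\eta)=\frac\pi4+\Lambda\int_\eta^1p\,dy-\frac v2\int_\eta^1\frac{y^{M-1}}p\,dy+o(1).
$$
On $[0,\eta]$, the Prüfer equation gives
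$$
|\Theta_y+\Lambda p|\le \frac{|p'|}{2p}+\frac{|v|y^{M-1}}p .
$$
The right side has integral $O(\eta^M)$, independently of $\Lambda$. Letting $\Lambda\to\infty$ and then $\eta\to0$, we obtain
$$
\Theta(0)=\pi\Big(\tfrac14+b\Lambda-\frac v{4M}\Big)+o(1).
$$
At the $j$-th eigenvalue, $\Theta(0)$ is $j\pi$ (Dirichlet) or $(j-\frac12)\pi$ (Neumann). ∎

### 2.2. A phase identity

For $E\in\mathbb C$, let $\psi_v(q,E)$ be a solution of $\psi''=(V_v-E)\psi$ decaying at $+\infty$, continued to the Riemann surface of $\log q$. Its value and derivative have limits at $0$, independent of the direction, because $V_v=O(|q|^{M-1})$. Define the Weyl function and a phase by
$$
m_v=-\frac{\psi_v(0)}{\psi_v'(0)},\ \ \zeta=e^{i\vartheta}\ \ \text{(Neumann)};\qquad m_v=\frac{\psi_v'(0)}{\psi_v(0)},\ \ \zeta=e^{-i\vartheta}\ \ \text{(Dirichlet)}.
$$
We use two standard facts.

* The function $m_v$ is a meromorphic Herglotz function with poles exactly at the $P_j^v$. It satisfies $m_v(E)\sim iE^{2\beta}$ at infinity in closed subsectors of the upper half-plane [At].
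* The Liouville–Green approximation gives $\log\psi_v(q,E)\sim-q^{M+1}/(M+1)$ as $q\to\infty$ in closed subsectors of $|\arg q|<3\vartheta/2$ [O, Ch. 6, §11].

Since $V_{-v}(e^{-i\vartheta}q)=\omega V_v(q)$, the function
$$
\chi(q)=\psi_{-v}(e^{-i\vartheta}q,\omega E)
$$
solves the same equation as $\psi_v(q,E)$. On the ray $\arg q=\vartheta$, $\chi$ decays and $\psi_v$ grows. So they are linearly independent for every $E$.

The quantity $\zeta m_{-v}(\omega E)$ is the quotient defining $m_v$, with $\chi$ in place of $\psi_v$. Consequently
$$
Z_v(E)=\zeta m_{-v}(\omega E)-m_v(E)
$$
has no zeros, and its two terms have no common pole.

For $E>0$ and $s=bE^\mu$, put
$$
\Phi_v(s)=\phi_{w^{-v}}(s)-\sum_{k:\,P_k^{-v}\le0}\Big(\frac1\pi\arg(P_k^{-v}-\omega E)-r\Big).
$$
Since $-\omega=e^{i\pi r}$, each term of this finite sum is nonnegative and tends to $0$ as $s\to\infty$. The sum is empty if $v\le0$.

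**Lemma 2.** *For $E>0$ away from the poles, $\arg Z_v(E)\equiv\pi\Phi_v(s)+\mathrm{const}\pmod\pi$.*

*Proof.* By Lemma 1, the function $\nu_v(t)=\#\{k:0<P_k^v\le t\}-bt^\mu$ is bounded. On $\mathbb C\setminus[0,\infty)$ define
$$
I_v(E)=\int_0^\infty\Big(\frac1t-\frac1{t-E}\Big)\nu_v(t)\,dt,\qquad \Delta_v(E)=e^{I_v(E)}\prod_{P_k^v\le0}(P_k^v-E).
$$
The Plemelj formula gives $\operatorname{Im}I_v(t\pm i0)=\mp\pi\nu_v(t)$. Therefore
$$
\Delta_v(t-i0)=\Delta_v(t+i0)\,e^{-2\pi ibt^\mu}.
$$
Each jump of $\nu_v$ contributes a term $\log(P_k^v-E)$ to $I_v$. Also $I_v(E)\to0$ as $E\to0$. Define
$$
G(E)=\Delta_v(E)\Delta_{-v}(\omega E)\times\begin{cases}e^{-2\pi ibE^\mu},&0<\arg E<\pi\alpha,\\[2pt] 1,&\pi\alpha<\arg E<2\pi.\end{cases}
$$
The jumps cancel on both rays; on the second, use $(te^{i\pi\alpha})^\mu=-t^\mu$. Thus $G$ extends to an entire function, with simple zeros exactly at the poles of $Z_v$. So $GZ_v$ is entire and has no zeros.

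For $|E|\ge2$ we have
$$
|I_{\pm v}(E)|\le C\log\frac{|E|^2}{|\operatorname{Im}E|},\qquad |m_{\pm v}(E)|\le \frac{C|E|^2}{|\operatorname{Im}E|}.
$$
Hence the mean of $\log^+|GZ_v|$ over $|E|=R$ is $O(R^\mu)$. It follows that $GZ_v=e^{\Pi}$ for a polynomial $\Pi$.

Consider a closed subsector of $\pi\alpha<\arg E<\pi$. There both $E$ and $\omega E$ lie in the upper half-plane, and $\sqrt{\omega E}=-e^{i\vartheta}\sqrt E$. Hence $Z_v(E)\sim-2iE^{2\beta}$, and so $\operatorname{Re}\Pi=O(\log|E|)$ in the subsector. This forces $\Pi$ to be constant.

Finally, for $E>0$,
$$
\operatorname{Im}I_{-v}(\omega E)=\int_0^\infty\frac{E\sin\pi\alpha}{t^2-2tE\cos\pi\alpha+E^2}\,\nu_{-v}(t)\,dt .
$$
In the variable $t'=bt^\mu$ the kernel becomes $\pi h(s,t')\,dt'$. Each zero entry of $w^{-v}$ contributes $-r$ to $\phi_{w^{-v}}$, and $\arg\Delta_v(E-i0)\equiv-\pi s\pmod\pi$. Adding these contributions gives $\arg G(E)\equiv-\pi\Phi_v(s)\pmod\pi$. ∎

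### 2.3. Absence of spurious roots

Put $E_v=0$ for $v\le0$, and $E_v=\min_{q>0}V_v(q)$ for $v>0$.

**Lemma 3.** *If $E>E_v$, then $\operatorname{Im}\big(\zeta m_{-v}(\omega E)\big)>0$.*

*Proof.* The flux $\mathcal J=\operatorname{Im}(\bar\chi\chi')$ is constant on $[0,\infty)$, and the quantity in question has its sign. Along any path,
$$
\dot{\mathcal J}=-(\operatorname{Im}\dot q)\,|\chi'|^2+\operatorname{Im}\big(\dot q\,(V_v-E)\big)\,|\chi|^2 .
$$
On the ray $q=\rho e^{i\vartheta}$, the flux tends to $0$ at infinity, and
$$
\frac{d\mathcal J}{d\rho}=-\sin\vartheta\,\Big(|\chi'|^2+\big(V_{-v}(\rho)+E\big)|\chi|^2\Big).
$$
If $v\le0$, this gives $\mathcal J(0)>0$, as required.

If $v>0$, it gives $\mathcal J>0$ on the part $\rho\ge v^{1/(M+1)}$ of the ray. It remains to join the positive axis to that part by a path on which $\dot{\mathcal J}\le0$.

For $0<a\le\vartheta$, we have $\operatorname{Im}V_v(\rho e^{ia})\ge0$ exactly when
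$$
\rho\ge\rho(a):=\Big(\frac{v\sin((1-M)a)}{\sin(2Ma)}\Big)^{1/(M+1)} .
$$
The curve $\Gamma:a\mapsto\rho(a)e^{ia}$ starts at the real minimum point of $V_v$. It ends at $v^{1/(M+1)}e^{i\vartheta}$, where $V_v=0$. The potential is real on $\Gamma$ and has no critical point with $0<\arg q\le\vartheta$. Hence it decreases along $\Gamma$ from $E_v$ to $0$.

Now take the path
$$
q(a)=(\cot a+i)\max_{0\le a'\le a}\rho(a')\sin a',\qquad 0<a\le\vartheta .
$$
It coincides with $\Gamma$ for small $a$ and ends on the required part of the ray. Its pieces are of two kinds.

* Arcs of $\Gamma$ with $\operatorname{Im}\dot q\ge0$. On these, $V_v-E$ is real and negative.
* Horizontal segments with $\dot q<0$. On these, $\operatorname{Im}V_v\ge0$.

In both cases $\dot{\mathcal J}\le0$. ∎

**Proposition 4.** *Let $\delta=1/(2M+2)$ and $v\ge0$. For every $j$,*
$$
\phi_{w^{-v}}(s)\ge Q_j+\delta v\quad\text{if } s\ge w_j^v,\qquad\quad \phi_{w^{v}}(s)\le Q_j-\delta v\quad\text{if } 0<s\le w_j^{-v}. \tag{7}
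$$
*In particular, $\phi_w(w_j)=Q_j$.*

*Proof.* Let $v$ be any real number. Every positive eigenvalue $P_j^v$ exceeds $E_v$. By Lemma 3, $\arg Z_v(E)\in(0,\pi)$ for $E>E_v$ away from these eigenvalues. This argument tends to $\pi$ as $E\uparrow P_j^v$, and to $0$ as $E\downarrow P_j^v$.

By Lemma 2, the continuous function $\Phi_v$ therefore gains exactly $1$ between consecutive positive $w_j^v$. Moreover, $\Phi_v(s)-\Phi_v(w_j^v)$ has the sign of $s-w_j^v$ for all $s>bE_v^\mu$.

Thus $\Phi_v(w_j^v)-Q_j$ is independent of $j$, as long as $w_j^v>0$. By (6) and Lemma 1, its limit is $(1-r)v/(4M)=\delta v$. So $\Phi_v(w_j^v)=Q_j+\delta v$.

For $v\ge0$ we have $\phi_{w^{-v}}\ge\Phi_v$ and $\phi_{w^v}=\Phi_{-v}$. This proves (7). ∎

## 3. Proof of Theorem 1

### Step 1: a priori bounds

Suppose $x$ is positive and $|N_x(t)-t|\le At^M+B$ for all $t>0$. By (3),
$$
|\phi_x(s)-s|\le As^M+rB .
$$
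Since $N_x$ vanishes near $0$, we also have $\phi_x(s)=O(s^M)$ as $s\to0$. Since $j-1<Q_j<j$, roots $y_j$ of $\phi_x(y_j)=Q_j$ exist. Any choice of roots satisfies
$$
|y_j-Q_j|\le Ay_j^M+rB. \tag{8}
$$
If $y_j\le t$, then $Q_j\le t+At^M+rB$. Conversely, $Q_j\le t-At^M-rB$ implies $y_j\le t$, because $s-As^M$ is strictly increasing where it is positive. Counting indices gives
$$
|N_y(t)-t|\le At^M+rB+1. \tag{9}
$$
Finally, $N_x\ge0$ gives $N_x(t)-t\ge-(1+A+B)t^M$. So $\phi_x(s)\le s+(1+A+B)s^M$, and hence $y_j\ge c(A,B)>0$.

Now let $x_j^0=j+o(j^M)$. For every $A>0$, the initial hypothesis holds with some $B=B_A$. By (9), it holds for $x^n$ with $B=r^nB_A+1/\alpha$. Taking $A=1$ in (8) shows that $x_j^n\le Cj$, uniformly in $n$. Then, for every $A>0$,
$$
|x_j^{n+1}-j|\le CAj^M+r^nB_A+1+1/\alpha, \tag{10}
$$
where $C$ is independent of $A$, $n$ and $j$.

### Step 2: global convergence

Put $\underline x_j=\liminf_nx_j^n$ and $\overline x_j=\limsup_nx_j^n$. These numbers are positive by Step 1. Since $A$ is arbitrary in (10), both are $j+O(1)$.

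For each $t$, only finitely many indices ever contribute to $N_{x^n}(t)$. So for almost every $t$,
$$
N_{\overline x}(t)\le\liminf_n N_{x^n}(t)\le\limsup_n N_{x^n}(t)\le N_{\underline x}(t).
$$
Pass to the limit in $\phi_{x^n}(x_j^{n+1})=Q_j$ along subsequences realizing $\overline x_j$ and $\underline x_j$. The integrands are dominated by Step 1, and Fatou's lemma gives
$$
\phi_{\underline x}(\overline x_j)\le Q_j\le\phi_{\overline x}(\underline x_j). \tag{11}
$$

Consider the closed set
$$
\mathcal V=\{v\ge0:\ w^{-v}\le\underline x,\ \ \overline x\le w^v\}.
$$
It is nonempty. Indeed, by Lemma 1 a large $v$ satisfies the inequalities for all but finitely many $j$. Increasing $v$ takes care of the remaining indices.

Let $v=\min\mathcal V$, and suppose $v>0$. By (5) and (11),
$$
\phi_{w^{-v}}(\overline x_j)\le Q_j\le\phi_{w^v}(\underline x_j).
$$
Comparing with (7) gives the strict inequalities
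$$
w_j^{-v}<\underline x_j\le\overline x_j<w_j^v\qquad\text{for every }j.
$$
Comparing with (6) and Lemma 1 gives
$$
w_j-\frac{rv}{4M}-o(1)\le\underline x_j\le\overline x_j\le w_j+\frac{rv}{4M}+o(1).
$$
Fix $v'\in(rv,v)$. By Lemma 1, the inequalities defining $\mathcal V$ hold at $v'$, and hence at all larger parameters, for all but finitely many $j$. For those finitely many $j$ they hold near $v$, by strictness and continuity. This contradicts the minimality of $v$.

Hence $v=0$, and $x_j^n\to w_j$ for every $j$. Together with (10), this gives $\|x^n-w\|_M\to0$. By Proposition 4, $w$ is a fixed point. Assertion 1 follows.

### Step 3: tails and optimality

If $y$ follows $x$ in an orbit, then (5) and $\phi_x(y_j)=\phi_w(w_j)$ give
$$
\phi_w(y_j)-\phi_w(w_j)=-\sum_k\int_{w_k}^{x_k}h(y_j,t)\,dt. \tag{12}
$$
Let $|\gamma|\le M$ and $x_k-w_k=O(k^\gamma)$. By Step 1, $y_j\sim j$. By (6), the left side of (12) is $(1+o(1))(y_j-w_j)$.

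After division by $j^\gamma$, the right side is a Riemann sum in $u=k/j$. It is dominated by the integrable function $Cu^{\gamma-1}\min(u^\alpha,u^{-\alpha})$. Hence $y_j-w_j=O(j^\gamma)$. By (3) and dominated convergence,
$$
k^{-\gamma}(x_k-w_k)\to a\quad\Longrightarrow\quad j^{-\gamma}(y_j-w_j)\to-\sigma(\gamma)a .
$$
Since $\sigma(\pm M)=1$, the optimality assertion follows.

### Step 4: exponential convergence

Let $e_j=\partial_vw_j^v|_{v=0}\ge0$. By (5) and (7), for $v>0$,
$$
\phi_w(w_j^v)-\phi_w(w_j)\ge\delta v+\sum_k\int_{w_k^{-v}}^{w_k}h(w_j^v,t)\,dt .
$$
Divide by $v$ and let $v\downarrow0$. Fatou's lemma gives
$$
\phi_w'(w_j)\,e_j\ge\delta+\sum_kh(w_j,w_k)\,e_k .
$$
In particular $\phi_w'(w_j)>0$, and these numbers tend to $1$ by (6). So the positive matrix $K_{jk}=h(w_j,w_k)/\phi_w'(w_j)$ satisfies
$$
(Ke)_j\le e_j-c\qquad\text{for some }c>0\text{ and all }j.
$$

Let $|\gamma|<M$ and $g_j=j^\gamma$. As in Step 3, $(Kg)_j/g_j\to\sigma(\gamma)<1$. Choose $\lambda_0<1$ and $j_0$ with $(Kg)_j\le\lambda_0g_j$ for $j>j_0$. We construct a weight $z\asymp g$ with $Kz\le\lambda_1z$ for some $\lambda_1<1$.

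*Case $\gamma\le0$.* Take $z=\min(e,Rg)$, with $R$ so large that $Rg_j\ge e_j$ for $j\le j_0$. Since $e_j\ge c$, we have $z\asymp g$. Where $z_j=e_j$, we have $z_j\le R$ and $(Kz)_j\le(1-c/R)z_j$. Elsewhere $j>j_0$, and $(Kz)_j\le\lambda_0z_j$.

*Case $\gamma>0$.* Take $z=g+Rz^0$, where $z^0$ is the weight for $\gamma=0$. Choose $\lambda_1<1$ larger than both $\lambda_0$ and the contraction factor of $z^0$. The inequality holds for $j>j_0$. It holds for $j\le j_0$ once $R$ is large.

By assertion 1, $\sup_j|x_j^n/w_j-1|\to0$. Use (12), the Lipschitz property of $\log h$, and the uniform continuity of $\phi_w'$ in $\log s$ on $[w_1/2,\infty)$. They give
$$
|x_j^{n+1}-w_j|\le(1+\varepsilon_n)\sum_kK_{jk}|x_k^n-w_k|
$$
for large $n$, where $\varepsilon_n\to0$ is independent of $j$. By Step 3, each $\|x^n-w\|_\gamma$ is finite. So the norm $\sup_j|x_j^n-w_j|/z_j$ eventually contracts by any fixed factor $\lambda\in(\lambda_1,1)$. This proves assertion 2. ∎

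## 4. Proof of Theorem 2

Now $M\ge2$ is an integer. As before, $P_k\sim(k/b)^\alpha$ is the spectrum of the homogeneous potential.

### 4.1. The chains are uniformly close to $P$

Write $P_k^\ell=P_ke^{\rho_k^\ell}$.

**Lemma 5.** *$\sup_{k,\ell}|\rho_k^\ell|\to0$ as $\mathbf v\to0$.*

*Proof.* Fix $\ell$, and write the operator as $H+U$, with $H$ homogeneous and $|U(q)|\le C|\mathbf v|(1+q^{2M})$. For $t\ge0$, the resolvent $R=(H+t)^{-1}$ is of trace class, and $\|R^{1/2}UR^{1/2}\|\le C|\mathbf v|$. Taking $t=0$ shows that $|\arg P_k^\ell|\le C|\mathbf v|$. Also
$$
(H+U+t)^{-1}=R^{1/2}\big(1+R^{1/2}UR^{1/2}\big)^{-1}R^{1/2}.
$$
This implies $P_k^\ell\to P_k$ for each fixed $k$. With Lidskii's trace theorem, it also gives
$$
\sum_k\frac1{|P_k^\ell|+t}=\big(1+O(|\mathbf v|)\big)\sum_k\frac1{P_k+t},\qquad\text{uniformly in }t\ge0 .
$$
Let $\mathbf v\to0$ and $j\to\infty$ along any sequence. Consider the measures with mass $1/j$ at each point $|P_k^\ell|/P_j$. By the last formula, their Stieltjes transforms converge to $\int_0^\infty(u+t)^{-1}d(u^\mu)$ for all $t>0$. By the continuity theorem for Stieltjes transforms, their distribution functions converge to $u^\mu$. Therefore the $j$-th point $|P_j^\ell|/P_j$ tends to $1$. ∎

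### 4.2. Two positive operators

Put $p_j=e^{i\vartheta}P_j$ and
$$
d_j=\frac{\sin2\vartheta}{\pi}\sum_k\frac{P_jP_k}{|P_k-\omega P_j|^2},\qquad (B_+)_{jk}=\frac1{2\pi}\sqrt{\frac{P_jP_k}{d_jd_k}}\;\frac{i}{p_j-\bar p_k}.
$$
Let $B_-$ be the entrywise conjugate of $B_+$, and let $S=B_++B_-$.

A Riemann sum and (2), with $\theta=\pi-2\vartheta$ and $a=\mu$, give $d_j\sim\mu j$. Both $B_\pm$ are positive semidefinite, since
$$
\frac{i}{p_j-\bar p_k}=\int_0^\infty e^{itp_j}\,\overline{e^{itp_k}}\,dt .
$$
Moreover,
$$
S_{jk}=\frac1\pi\sqrt{\frac{P_jP_k}{d_jd_k}}\;T_{jk},\qquad T_{jk}=\operatorname{Im}\frac{e^{i\vartheta}}{P_k-\omega P_j}=\frac{(P_j+P_k)\sin\vartheta}{|P_k-\omega P_j|^2}\asymp\frac1{P_j+P_k}.
$$
In particular, $|(B_\pm)_{jk}|\le CS_{jk}$.

**Lemma 6.** *The operator $S$ has norm $1$ on $\ell^2$.*

*Proof.* Define $m$ and $\zeta$ as in §2.2, for the potential $q^{2M}$. Let $D(E)=\prod_k(1-E/P_k)$. Voros's Wronskian identity [V2, (12)] states that
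$$
D(E)\,D(\omega E)\,\big(\zeta m(\omega E)-m(E)\big)
$$
is a nonzero constant. Near $P_j$, the function $m$ equals $c_j/(P_j-E)$ plus a real analytic function, with $c_j>0$. Take the imaginary part of the logarithmic derivative of the identity at $E=P_j$. The factor $D(\omega E)$ contributes $-\pi d_j/P_j$, and we obtain
$$
\frac{\pi d_jc_j}{P_j}=\operatorname{Im}\big(\zeta m(\omega P_j)\big). \tag{13}
$$

In the Neumann case, $m(E)=\sum_kc_k/(P_k-E)$. The right side of (13) is then $\sum_kT_{jk}c_k$.

In the Dirichlet case,
$$
m(E)=m(0)+\sum_k\frac{c_kE}{P_k(P_k-E)},\qquad m(0)<0 .
$$
The right side of (13) is then $|m(0)|\sin\vartheta+P_j\sum_kT_{jk}c_k/P_k$.

Put $\tilde c_k=c_k$ in the first case and $\tilde c_k=c_k/P_k$ in the second. In both, $\sum_kT_{jk}\tilde c_k\le\pi d_j\tilde c_j/P_j$. Equivalently, the positive sequence $u_k=\tilde c_k\sqrt{d_k/P_k}$ satisfies $Su\le u$. Schur's test gives $\|S\|\le1$.

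For the reverse inequality, a Riemann sum and (2) give
$$
j^{1/2}\sum_kS_{jk}k^{-1/2}\longrightarrow\frac{\sin\vartheta}\pi\int_0^\infty\frac{u^{1/2}+u^{-1/2}}{1-2u\cos2\vartheta+u^2}\,du=1 .
$$
Also $\sum_{j\le n<k}S_{jk}(jk)^{-1/2}=O(1)$. So the Rayleigh quotients of the vectors $(k^{-1/2}\mathbf 1_{k\le n})_k$ tend to $1$. ∎

We therefore have three nonnegative quadratic forms,
$$
[a]_\pm=\langle B_\pm a,a\rangle,\qquad [a]_0=\langle(I-S)a,a\rangle,
$$
whose sum is $\|a\|^2$.

**Lemma 7.** *For either sign, $\|a\|^2\le C\big([a]_\pm+[a]_0\big)$.*

*Proof.* Since $\|S\|\le1$ and $S$ has positive entries,
$$
[a]_0\ge\sum_{j,k}S_{jk}\big(|a_ja_k|-\operatorname{Re}\bar a_ja_k\big).
$$
The matrix $\operatorname{Im}B_+$ is antisymmetric. Using $(\operatorname{Im}z)^2\le2|z|(|z|-\operatorname{Re}z)$ and the Cauchy–Schwarz inequality, we get
$$
\big|[a]_+-[a]_-\big|\le C\sum_{j,k}S_{jk}\,|\operatorname{Im}\bar a_ja_k|\le C'\|a\|\,[a]_0^{1/2}.
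$$
Hence $\|a\|^2\le2[a]_\pm+[a]_0+C'\|a\|[a]_0^{1/2}$, and the lemma follows. ∎

### 4.3. The update map

Let $\mathcal H$ be the Hilbert space with norm $(\sum_kd_kP_k|\xi_k|^2)^{1/2}$. This is equivalent to the norm of §1.3 on one chain. Write $Y_j=P_j^\ell e^{\eta_j}$. The equations updating chain $\ell$ are
$$
\mathcal F_j:=\frac1{2\pi i\,d_j}\sum_k\left[\log\frac{X_k^{\ell-1}-\omega^{-1}Y_j}{P_k^{\ell-1}-\omega^{-1}P_j^\ell}-\log\frac{X_k^{\ell+1}-\omega Y_j}{P_k^{\ell+1}-\omega P_j^\ell}\right]=0 .
$$
Regard $\rho\in(\ell^\infty)^L$ as a free parameter. For $\rho$ small and $\xi^{\ell\pm1},\eta$ small in $\mathcal H$, all the quotients are uniformly near $1$, and
$$
|\mathcal F_j|\le\frac C{d_j}\sum_k\frac{P_j|\eta_j|+P_k\big(|\xi_k^{\ell-1}|+|\xi_k^{\ell+1}|\big)}{P_j+P_k}.
$$
We have $\sum_kP_j/(P_j+P_k)=O(d_j)$. By Lemma 6, the matrix $P_k/(d_j(P_j+P_k))$ is bounded on $\mathcal H$. So $\mathcal F$ is a bounded map from a neighbourhood of $0$ into $\mathcal H$. It is holomorphic, because each coordinate is.

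The map $\mathcal F$ vanishes when $\xi=\eta=0$. By the definition of $d_j$, $\partial_\eta\mathcal F=I$ at the origin. The implicit function theorem now defines each update uniquely. Hence it defines the sweep as a holomorphic map $\mathcal T(\rho,\xi)$ near $(0,0)$, with $\mathcal T(\rho,0)=0$.

At $\rho=0$, the linearized update is
$$
\eta_j=\frac1{2\pi i\,d_j}\sum_k\left[\frac{P_k\,\xi_k^{\ell+1}}{P_k-\omega P_j}-\frac{P_k\,\xi_k^{\ell-1}}{P_k-\omega^{-1}P_j}\right].
$$
For $\ell\in\mathbb Z$, set $a_k^\ell=e^{-i\ell\vartheta}\sqrt{d_kP_k}\,\xi_k^\ell$. Since $L\vartheta=\pi$, the linearized update becomes
$$
a^\ell\ \longleftarrow\ B_+a^{\ell+1}+B_-a^{\ell-1},\qquad\text{with}\quad a^{\ell+L}=-a^\ell. \tag{14}
$$

### 4.4. The spectral radius

Let $\mathcal A=\partial_\xi\mathcal T(0,0)$, and suppose its spectral radius is at least $1$. Boundary points of the spectrum are approximate eigenvalues. So there are $z$ with $|z|\ge1$ and a sequence of unit vectors $a$ with $\mathcal Aa-za=o(1)$. By (14),
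$$
a^\ell=B_+(\epsilon_\ell^+a^{\ell+1})+B_-(\epsilon_\ell^-a^{\ell-1})+o(1). \tag{15}
$$
Here $\epsilon_\ell^\pm=1$ if chain $\ell\pm1$ is updated strictly before chain $\ell$, and $\epsilon_\ell^\pm=1/z$ otherwise.

If $c=B_+f+B_-g$, expanding the forms gives the identity
$$
[f-c]_++[g-c]_-+2[c]_0=[f]_++[g]_--[c]_+-[c]_- .
$$
Apply it to (15) and sum over $\ell$ modulo $L$. Since $|\epsilon_\ell^\pm|\le1$, the sum of the right sides is at most $o(1)$. Hence, for every $\ell$,
$$
[a^\ell]_0\to0,\qquad [\epsilon_\ell^\pm a^{\ell\pm1}-a^\ell]_\pm\to0 .
$$
The form $[\,\cdot\,]_0$ then also tends to zero on these differences. Lemma 7 yields
$$
a^\ell=\epsilon_\ell^\pm a^{\ell\pm1}+o(1).
$$
In particular, all the norms $\|a^\ell\|$ stay bounded away from $0$. Going once around the cycle, and going back and forth between neighbours, we obtain
$$
\prod_{\ell=0}^{L-1}\epsilon_\ell^+=-1,\qquad \epsilon_\ell^+\epsilon_{\ell+1}^-=1\ \text{ for all }\ell. \tag{16}
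$$

If the schedule is not synchronous, some neighbours $\ell$ and $\ell+1$ lie in different blocks. For them $\epsilon_\ell^+\epsilon_{\ell+1}^-=1/z$, so $z=1$. This contradicts the first equation of (16).

If the schedule is synchronous, (16) reads $z^L=-1$ and $z^2=1$. This forces $L$ to be odd, so $M$ is even.

Under the hypothesis of Theorem 2, the spectral radius is therefore less than $1$. Choose an equivalent norm with $\|\mathcal A\|<\lambda<1$. By continuity of the derivative, $\mathcal T(\rho,\cdot)$ is a $\lambda$-contraction of a fixed small ball, fixing $0$, for all small $\rho$. Lemma 5 completes the proof of convergence.

In the excluded case $L$ is odd, so the vectors $a^\ell=(-1)^\ell f$ satisfy $a^{\ell+L}=-a^\ell$. The synchronous sweep acts on them by $f\mapsto-Sf$. By Lemma 6, $-1$ is an approximate eigenvalue of $\mathcal A$. The asserted estimate would imply $\|\mathcal A^n\|\le C\lambda^n$, so it fails. ∎

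## 5. Proof of Theorem 3

Let $F(t)=\frac1\pi\arg(1+e^{t+i\pi\kappa})$. It increases from $0$ to $\kappa$, and $F(t)+F(-t)=\kappa$. The left side of (1) is $\sum_kF(\log(Y_j/X_k))$.

*Necessity* is Avila's observation. At a fixed point,
$$
\sum_{j\in J}Q_j>\sum_{j,k\in J}F\big(\log(X_j/X_k)\big)=\tfrac\kappa2|J|^2 .
$$

*Sufficiency.* The condition implies $Q_j>0$, so the scheme is defined. As stated in [A, §2.7], Avila's proof uses his lower bound on $Q_j$ only to construct arbitrarily small subsolutions. These are sequences $X_j=j^\alpha+O(j^{\alpha-1})$, lying below any given sequence of that form, with
$$
\sum_kF\big(\log(X_j/X_k)\big)\le Q_j\quad\text{for all }j. \tag{17}
$$
We construct them under the weaker condition.

Take any $N$ with $(1-\kappa)N\ge\sup_j(j-Q_j)$. Choose $\delta>0$ so that $Q_j'=Q_j-\delta$ still satisfies the strict inequalities for all nonempty $J\subset\{1,\dots,N\}$. The function
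$$
G(a,a')=\kappa a'+\int_{-\infty}^{a-a'}F
$$
is symmetric. It satisfies $G\ge\kappa\max(a,a')$ and $\partial_aG=F(a-a')$. On $(-\infty,0]^N$ consider
$$
\Psi(z)=\frac12\sum_{j,k\le N}G(z_j,z_k)-\sum_{j\le N}Q_j'z_j .
$$
With $J_t=\{j:z_j<-t\}$, we have, for some $c>0$,
$$
\Psi(z)\ge\int_0^\infty\Big(\sum_{j\in J_t}Q_j'-\tfrac\kappa2|J_t|^2\Big)dt\ge c\max_j|z_j| .
$$
So $\Psi$ has a minimizer $z$. At it $\partial_j\Psi\le0$, that is, $\sum_{k\le N}F(z_j-z_k)\le Q_j-\delta$.

Put $X_j=e^{z_j-R}$ for $j\le N$, and $X_j=(j-N)^\alpha$ for $j>N$.

For $j\le N$, the terms of (17) with $k>N$ have sum tending to $0$ as $R\to\infty$. So (17) holds for large $R$.

For $j>N$, use the monotonicity of $F$ and the identity $\int_0^\infty F(-\alpha\log u)\,du=1$, which follows from (2) by integration by parts. The left side of (17) is at most $\kappa N+(j-N)\le Q_j$.

Taking $N$ and then $R$ large places $X$ below any prescribed positive sequence of the form $j^\alpha+O(j^{\alpha-1})$. ∎
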